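\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Milnor maps and semitame functions]{A converse to the fibration theorem for meromorphic functions in any dimension}
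\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In any number of variables and for a generic Hermitian metric, the Milnor map of a meromorphic function is a submersion on small spheres (respectively on large spheres) if and only if the function is semitame. Under a normal crossing condition, which is empty for polynomials, this characterises the existence of the Milnor fibration. For polynomials with isolated singularities at infinity the metric can be arbitrary. In general it cannot: from three variables on there are Milnor fibrations of functions which are not semitame.
\end{abstract}

\maketitle

\section{Introduction}

By Milnor's theorem \cite{M}, the argument of a holomorphic germ fibres the complement of its link in every small sphere. For a quotient $f/g$ of two holomorphic germs $(\Cc^n,0)\to(\Cc,0)$ one still has the \emph{Milnor map}
$$\frac{f/g}{|f/g|} : \Ss^{2n-1}_\epsilon\setminus\{fg=0\}\longrightarrow \Ss^1,$$
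but it need not be a fibration. The same happens on large spheres when $f$ and $g$ are polynomials. The function $f/g$ is called \emph{semitame} if, at the points where its fibres are tangent to the spheres, its values can only accumulate at $0$ and $\infty$ as the radius tends to $0$ (respectively to infinity). Two lines of work are based on this condition.
\begin{enumerate}
\item A.~N\'emethi and A.~Zaharia \cite{NZ} showed that a semitame polynomial has a Milnor fibration at infinity. A.~Bodin \cite{Bo} obtained the converse for $n=2$.
\item A.~Bodin and A.~Pichon \cite{BP} carried the condition over to meromorphic functions, at the origin and at infinity. For $n=2$ they proved that $f/g$ is semitame if and only if the Milnor map is a fibration, and if and only if the multilink is fibred. See also \cite{PS,BPS}.
\end{enumerate}
Both converses rest on the Waldhausen decomposition of a link complement in $\Ss^3$. For $n\geq3$ there are further sufficient conditions, for instance those of M.~Oka \cite{O} for Newton non-degenerate pairs. There are also criteria which reduce the fibration property to the absence of critical points of the Milnor map \cite{CSS,ACT}. We know of no converse in terms of the semitame condition, and the aim of this paper is to prove one.

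\bigskip

The spheres, and hence the conditions above, depend on a \emph{metric}, by which we mean a positive definite Hermitian form on $\Cc^n$, $n\geq2$. Changing the metric amounts to a linear change of coordinates. We shall use the following condition on the indeterminacy locus $I=\{f=g=0\}$:
\begin{itemize}
\item[(NC)] the hypersurface $fg=0$ has normal crossings, with arbitrary multiplicities, at each point of $I\setminus\{0\}$ near the origin (in the global case: at each point of $I$ outside a compact set).
\end{itemize}
It is empty when $n=2$, and in the global case when $g=1$. It holds when $(f,g)$ defines an isolated complete intersection singularity.

The first part of the paper deals with germs.

\begin{theorem}\label{th:1}
Let $f,g:(\Cc^n,0)\to(\Cc,0)$ be holomorphic germs without common factor. For each metric in a dense open semialgebraic set, the following conditions are equivalent:
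\begin{enumerate}
\item $f/g$ is semitame at the origin;
\item the Milnor map is a submersion for all sufficiently small $\epsilon$.
\end{enumerate}
Under {\rm(NC)} they are also equivalent to:
\begin{enumerate}
\item[(3)] the Milnor map is a $C^\infty$ locally trivial fibration for all sufficiently small $\epsilon$.
\end{enumerate}
For an arbitrary metric $h$, {\rm(1)} implies {\rm(2)}, and {\rm(2)} is equivalent to {\rm(3)} under {\rm(NC)}. Moreover {\rm(1)} holds for $h$ as soon as {\rm(2)} holds for all metrics close to $h$.
\end{theorem}

The proof is quantitative. If $f/g$ has no critical point outside $fg=0$, then for a generic metric the Milnor map is a Morse map. Its number of critical points is exactly twice the number of bifurcation values other than $0$ and $\infty$, counted with multiplicities (Theorem \ref{th:count}).

Some condition along $I$ is needed for (3). Example \ref{ex:broughton} gives a germ in three variables which is semitame for every metric and whose Milnor map is not a fibration. Thus the fibration theorem of \cite{BP}, which is stated without such a condition, requires an additional hypothesis when $n\geq 3$.

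\bigskip

The second part concerns large spheres.

\begin{theorem}\label{th:2}
Let $f,g\in\Cc[x_1,\ldots,x_n]$ have no common factor, with $f/g$ non-constant. Then Theorem \ref{th:1} holds with ``semitame at infinity'' and with spheres of sufficiently large radius.

In particular, for a non-constant polynomial $P$ and a generic metric, $P/|P|$ is a fibration on all large spheres if and only if $P$ is semitame. If $P$ has isolated singularities at infinity, this equivalence holds for every metric.
\end{theorem}

Every polynomial in two variables has isolated singularities at infinity in the sense used here. One may ask whether the equivalences of \cite{Bo,BP} simply hold in all dimensions, for every metric and with the fibredness of the link among the equivalent conditions. They do not.

\begin{theorem}\label{th:3}\
\begin{enumerate}
\item[(a)] For each $n\geq3$ there are a metric and germs $f,g$, with $f$, $g$ and $(f,g)$ defining isolated singularities, such that the Milnor map is a fibration on all small spheres but $f/g$ is not semitame.
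\item[(b)] For each $n\geq3$ there is a metric on $\Cc^n$ for which the polynomial $1+yz+x(1-x^2z)^2$ has a Milnor fibration at infinity but is not semitame.
\item[(c)] For each $n\geq4$ there is a polynomial on $\Cc^n$ whose link at infinity is smooth and fibred, but whose Milnor map has critical points on all large spheres in every polynomial coordinate system. In particular it is semitame in none of them.
\end{enumerate}
\end{theorem}

We do not characterise the fibredness of the link for $n\geq3$, nor the local triviality of the Milnor map when (NC) fails.

In place of three-dimensional topology we use the space of limits of secant lines and tangent hyperplanes, a construction borrowed from equisingularity theory (see \cite{LT}). A generic choice of the distance function is also used, to study bifurcation values of real polynomials, in \cite{DT}. The example in (a) is built on a family of Brian\c{c}on--Speder type \cite{BS}. The one in (b) is modelled on the polynomials studied by L.~P\u{a}unescu and A.~Zaharia \cite{PZ1,PZ2}.

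\section{The Milnor map and the semitame condition:\\ the local case}
\label{sec:loc}

\subsection*{Semitame germs}

Let $f,g$ be as in Theorem \ref{th:1}, defined on a small ball $U$, and put $G=f/g$. We fix a metric $h$, linear in its first argument, and write $\|x\|^2=h(x,x)$. Spheres $\Ss_r$, closed balls $\Bb_r$ and orthogonal complements refer to $h$. Along an arc, $a\sim b$ means that $a/b\to1$, and $a\asymp b$ means that $|a/b|$ stays between two positive constants.

Let $M$ be the set of points $x\in U\setminus\{fg=0\}$ at which
$$d\log G_x=\lambda\, h(\cdot,x)\quad\text{for some }\lambda=\lambda(x)\in\Cc .$$
Since $d\arg G=\Im d\log G$ and $d\|x\|^2=2\Re h(\cdot,x)$, \emph{the critical points of the Milnor map are the points of $M$ where $\Re\lambda=0$.}

\begin{definition}[\cite{BP}]
The \defi{bifurcation set} $B\subset\Pp^1$ is formed by $0$, $\infty$ and the limits of $G(x_k)$ for sequences $x_k\to0$ in $M$. The germ $G$ is \defi{semitame} if $B=\{0,\infty\}$.
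\end{definition}

The following computation is that of \cite[Lemma 4.4]{M} and \cite[Lemma 2.7]{BP}. We allow $\alpha<0$ for later use at infinity.

\begin{lemma}\label{lem:arc}
Let $x(t)=at^\alpha+\cdots$, with $a\neq0$, $\alpha\neq0$ and $t>0$ small, be an arc in $M$ given by a convergent Laurent series.
\begin{enumerate}
\item If $G(x(t))$ has order $\beta\neq0$, then $\lambda\|x\|^2\to\beta/\alpha$.
\item If $G(x(t))\to c\in\Cc^*$, then either $G\equiv c$ and $\lambda\equiv0$ on the arc, or
$$\lambda\|x\|^2\sim\frac{\beta}{\alpha}\cdot\frac{G-c}{c},$$
where $\beta>0$ is the order of $G(x(t))-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both follow from
$t\frac{d}{dt}\log G(x(t))=\lambda h(tx',x)=\lambda\|x\|^2(\alpha+O(t))$.
\end{proof}

\begin{corollary}\label{cor:K}
There is a compact set $K\subset\Cc^*$ such that $|\Im\lambda|<|\Re\lambda|$ at all points of $M$ near $0$ where $G\notin K$. If $G$ is semitame, its Milnor map is a submersion on all small spheres.
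\end{corollary}

\begin{proof}
The pairs $(x,G(x))$ with $x\in M$ and $|\Im\lambda|\geq|\Re\lambda|$ form a semianalytic subset of $U\times\Pp^1$. By the curve selection lemma and Lemma \ref{lem:arc}(1), its closure contains neither $(0,0)$ nor $(0,\infty)$. This gives $K$. If $G$ is semitame, then $M\cap G^{-1}(K)$ does not accumulate at $0$.
\end{proof}

\subsection*{From submersions to fibrations}

Milnor's vector field keeps $|G|$ away from $0$ and $\infty$ during a finite time. This does not prevent a trajectory from reaching $I$, and it is here that (NC) is used.

\begin{proposition}\label{prop:fib}
Assume {\rm(NC)} and let $\epsilon$ be small. If the Milnor map on $\Ss_\epsilon$ is a submersion, then it is a $C^\infty$ locally trivial fibration.
\end{proposition}

\begin{proof}
Put $S=\Ss_\epsilon$ and $S^*=S\setminus\{fg=0\}$. We need a complete vector field $v$ on $S^*$ with $d\arg G(v)=1$.

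At a point of $S^*\setminus M$ there is $v\in x^\perp$ with $d\log G(v)=i$. At a point of $M$ where $G\notin K$, the vector $v=ix/(\|x\|^2\Re\lambda)$ satisfies $d\arg G(v)=1$ and $|d\log|G|(v)|<1$. At the remaining points the hypothesis gives a tangent vector with $d\arg G(v)=1$. A partition of unity yields a field $v_0$ on $S^*$ with $d\arg G(v_0)=1$, such that $|d\log|G|(v_0)|<1$ wherever $G$ lies outside a compact neighbourhood of $K$ in $\Cc^*$.

Near a point of $I\cap S$ choose local coordinates in which $\{fg=0\}=\{y_1\cdots y_k=0\}$ and $G=y_1^{m_1}\cdots y_k^{m_k}$, with all $m_j\neq0$. The points of $I\setminus\{0\}$ where exactly $k$ branches meet form a semianalytic manifold, which is transverse to all small spheres. So $(y_1,\ldots,y_k)$ is a submersion on $S$, and we can lift to $S$ the field which rotates $y_1$ with angular speed $1/m_1$ and fixes $y_2,\ldots,y_k$. Gluing finitely many such lifts, we get a field $v_1$ near $I\cap S$ with $d\log G(v_1)=i$ and $d\log|fg|(v_1)$ bounded.

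Let $v$ be a convex combination of $v_0$ and $v_1$ which equals $v_1$ on an open neighbourhood $N$ of $I\cap S$. For each compact $K'\subset\Cc^*$, the set $(S^*\cap G^{-1}(K'))\setminus N$ is compact. Hence $d\log|G|(v)$ is bounded on $S^*$, and $d\log|fg|(v)$ is bounded on each $S^*\cap G^{-1}(K')$. On a trajectory defined during a finite time, $\log|G|$ is therefore bounded, and then so is $\log|fg|$. Thus $v$ is complete.
\end{proof}

\begin{example}\label{ex:broughton}
Let $f=z^3+xz^2+x^2y$ and $g=z^3$ on $\Cc^3$. With $u=x/z$ and $v=y/z$ we have $G=1+u+u^2v$, a translate of Broughton's polynomial \cite{Br}. It has no critical point. As $G$ is homogeneous of degree $0$, Euler's relation gives $\lambda=0$ on $M$. So $M$ is empty and $G$ is semitame, for every metric.

The map $(u,v,z/|z|)$ identifies the fibre of the Milnor map over $e^{i\theta}$ with $Y_\theta\times\Ss^1$, where $Y_\theta$ is the $3$-manifold $\{1+u+u^2v\in e^{i\theta}\Rr_{>0}\}$. The part $u\neq0$ of $Y_\theta$ is diffeomorphic to $\Cc^*\times\Rr$. It is all of $Y_\theta$ if $e^{i\theta}\neq1$, whereas $Y_0$ also contains the complex line $u=0$. So $\chi(Y_\theta)=0$ in the first case and $\chi(Y_0)=-\chi_c(Y_0)=-1$. By the K\"unneth formula the fibres do not all have the same Betti numbers, and the Milnor map is not a fibration.
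\end{example}

\subsection*{Limits of secant lines and tangent hyperplanes}

Suppose that critical points of $G$ outside $fg=0$ accumulate at $0$. Then there is an arc of such points, on which $G$ is a constant of $\Cc^*$. Conditions (1), (2) and (3) of Theorem \ref{th:1} all fail for every metric, and there is nothing to prove.

\medskip
\textbf{In this paragraph and the next we assume that $dG\neq0$ on $U\setminus\{fg=0\}$.}
\medskip

Let $Q=\Pp^{n-1}\times\check\Pp^{n-1}$ be the space of pairs $(\ell,H)$ of a vector line and a vector hyperplane of $\Cc^n$. The metric defines a compact real submanifold of half dimension,
$$C_h=\{(\ell,\ell^\perp)\}\subset Q,$$
and $x\in M$ if and only if $(\Cc x,\ker dG_x)\in C_h$.

Consider the closure in $U\times\Pp^1\times Q$ of the graph of the meromorphic map
$$x\longmapsto\big(G(x),\ \Cc x,\ \ker dG_x\big),$$
and let $X$ be its normalisation. This $n$-dimensional space does not depend on $h$. The projection $x:X\to U$ is proper, and is an isomorphism over $U\setminus\{fg=0\}$. We have holomorphic maps $G:X\to\Pp^1$ and $\gamma=(\ell,H):X\to Q$. Since $x\in\ell$, the ideal $(x_1,\ldots,x_n)$ is locally principal on $X$. Hence $D=\{x=0\}$ is a compact hypersurface, and $(G,\gamma)$ is finite on $D$.

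\begin{lemma}\label{lem:const}
On each irreducible component of $D$, either $G$ is constant or $\ell\subset H$ everywhere.
\end{lemma}

\begin{proof}
Suppose that $G\not\equiv\infty$ on the component and that $\ell\not\subset H$ at its generic point. Near such a point $X$ is smooth, with coordinates $(w,\tau)\in\Cc^{n-1}\times\Cc$ such that $D=\{\tau=0\}$ and $x=\tau^ma(w,\tau)$, where $m\neq0$ and $a$ spans $\ell$. Let $\xi(w,\tau)$ be a linear form with kernel $H$, depending holomorphically on the point. The form $dG$ is proportional to
$$\tau^{1-m}\xi(dx)=m\,\xi(a)\,d\tau+\tau\,\xi(da).$$
As $\xi(a)\neq0$, we get $dG\wedge d\tau=0$ along $\tau=0$. So $G$ is constant there.
\end{proof}

Let $D'$ be the union of the components of $D$ on which $G$ is a constant of $\Cc^*$. By the theorems of Remmert and Chow, $E=\gamma(D')$ is an algebraic subset of $Q$. It is empty or of pure dimension $n-1$.

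\begin{corollary}\label{cor:acc}
Let $x_k\to0$ be a sequence in $M$ such that $G(x_k)$ stays in a compact subset of $\Cc^*$. Then its accumulation points in $X$ lie in $D'\cap\gamma^{-1}(C_h)$. In particular $B$ is finite, and $G$ is semitame if $C_h\cap E=\varnothing$.
\end{corollary}

\begin{proof}
At an accumulation point we have $x=0$, $G\in\Cc^*$ and $H=\ell^\perp$, so $\ell\not\subset H$. Apply Lemma \ref{lem:const} and the properness of $X\to U$.
\end{proof}

Call a point $z\in D'$ \defi{regular} if the following hold near $z$: the space $X$ is smooth, the set $D\cup\{fg=0\}\cup\{G=G(z)\}$ is a smooth hypersurface (hence equal to $D'$), and $\gamma|_{D'}$ is an immersion. Since $X$ is normal and $\gamma|_{D'}$ is finite, the other points of $D'$ lie in an analytic subset of dimension at most $n-2$. Let $E_0$ be the union of the image of this subset and of the singular locus of $E$. It is algebraic, of dimension at most $n-2$.

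\begin{definition}
The metric $h$ is \defi{generic} if $C_h$ is disjoint from $E_0$ and transverse to $E\setminus E_0$.
\end{definition}

\begin{lemma}\label{lem:gen}
The generic metrics form a dense open semialgebraic set.
\end{lemma}

\begin{proof}
The condition is semialgebraic, and it is open because $E$ and $E_0$ are compact. The map $(h,\ell)\mapsto(\ell,\ell^{\perp})$ is equivariant under $GL_n(\Cc)$, which acts transitively on the open set $\{\ell\not\subset H\}$ of $Q$. So it is a submersion. By the parametric transversality theorem, for almost every $h$ the manifold $C_h$ is transverse to $E\setminus E_0$ and to the strata of a stratification of $E_0$. For dimension reasons it then misses $E_0$.
\end{proof}

\subsection*{The critical points of the Milnor map}

The main point is that a transverse intersection of $C_h$ with $E$ gives a whole punctured disc in $M$, around which $\lambda$ has to turn.

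\begin{proposition}\label{prop:disc}
Let $z\in D'$ be such that $C_h$ meets $E\setminus E_0$ transversally at $\gamma(z)$. Put $c=G(z)$ and let $\beta\geq1$ be the vanishing order of $G-c$ along $D'$ at $z$. Then, in a neighbourhood of $z$ in $X$:
\begin{enumerate}
\item $M$ is a smooth disc punctured at $z$, on which $G$ takes each value $t\neq c$ close to $c$ exactly $\beta$ times;
\item for every small $\epsilon$ the Milnor map on $\Ss_\epsilon$ has exactly $2\beta$ critical points, all non-degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
As $z$ is regular, there are coordinates $(w,\tau)$ centred at $z$ such that $fg\neq0$ for $\tau\neq0$ and
$$\log(G/c)=\tau^\beta,\qquad x=\tau^ma(w,\tau),\qquad a(0,0)\neq0 .$$
The condition $\gamma(w,\tau)\in C_h$ consists of $2n-2$ real equations. By transversality their Jacobian with respect to $w$ is invertible at $z$. Their solutions therefore form a smooth disc $w=w(\tau)$, and (1) follows.

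On the punctured disc we evaluate $d\log G=\lambda h(\cdot,x)$ on the vector $\tau\,\partial x/\partial\tau=mx+\tau^{m+1}\partial a/\partial\tau$. This gives
\begin{equation}\label{eq:wind}
\beta\tau^\beta=\lambda\|x\|^2\Big(m+\tau\,\frac{h(\partial a/\partial\tau,a)}{\|a\|^2}\Big).
\end{equation}
Write $\tau=re^{i\theta}$. On the disc, the equation $\|x\|=\epsilon$ reads $r\|a\|^{1/m}=\epsilon^{1/m}$. So the disc meets $\Ss_\epsilon$ transversally along a closed curve $r=r_\epsilon(\theta)$, with $r_\epsilon'=O(r^2)$. By \eqref{eq:wind}, along this curve $\lambda$ does not vanish, has winding number $\beta$, and satisfies $d\arg\lambda/d\theta=\beta+O(r)>0$. Hence $\Re\lambda$ has exactly $2\beta$ zeros on the curve, all simple.

It remains to check non-degeneracy. The tangent space of the sphere is $x^\perp\oplus\Rr\, ix$. The component of $d\arg G$ on $x^\perp$ vanishes exactly when $\gamma\in C_h$. It vanishes transversally along our curve, because $\gamma$ is transverse to $C_h$ near $z$ and the disc is transverse to the sphere. On the curve the other component is $d\arg G(ix)=\|x\|^2\Re\lambda$, whose zeros are simple.
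\end{proof}

For $c\in\Cc^*$ define the \defi{multiplicity} of $c$ in the bifurcation set by
$$\nu_c=\lim_{\epsilon\to0}\ \lim_{t\to c,\ t\neq c}\ \#\big(M\cap G^{-1}(t)\cap\Bb_\epsilon\big).$$

\begin{theorem}\label{th:count}
Let $h$ be generic. Then $\nu_c$ is a well-defined integer, which is positive if and only if $c\in B$. For all small $\epsilon$ the Milnor map is a Morse map with exactly
$$2\sum_{c\in B\setminus\{0,\infty\}}\nu_c$$
critical points.
\end{theorem}

\begin{proof}
The set $D'\cap\gamma^{-1}(C_h)$ is finite. Each of its points $z_j$ gives a disc, a value $c_j\in B$ and an integer $\beta_j\geq1$ as in Proposition \ref{prop:disc}. Let $K'\subset\Cc^*$ be compact. By Corollary \ref{cor:acc}, these discs contain $M\cap G^{-1}(K')\cap\Bb_\epsilon$ for small $\epsilon$. Thus $B\setminus\{0,\infty\}$ is the set of the $c_j$, and $\nu_c=\sum_{c_j=c}\beta_j$. By Corollary \ref{cor:K} all the critical points of the Milnor map lie in $M\cap G^{-1}(K)$, hence on the discs.
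\end{proof}

For a metric which is not generic, the converse holds in a stable form.

\begin{proposition}\label{prop:stable}
If $G$ is not semitame for $h$, there are metrics arbitrarily close to $h$ for which the Milnor map has critical points on all small spheres.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:acc}, $C_h$ meets $E$. Since $E\setminus E_0$ is dense in $E$, after moving $h$ by a linear map close to the identity we may assume that $C_h$ contains a point $e$ of $E\setminus E_0$. By Proposition \ref{prop:disc}, it is enough to make the intersection transverse at $e$ by a further small change.

Write $\Cc^n=\Cc\oplus V$ according to the line and the hyperplane of $e$, so that $h=|x_0|^2\oplus h'$. We vary $h'$. A pair near $e$ is written $\ell=\Cc(1,u)$, $H=\{x_0+\eta(x')=0\}$ with $(u,\eta)\in V\oplus V^*$. In this chart $C_h$ is the graph $\eta=h'(\cdot,u)$.

Let $T\subset V\oplus V^*$ be the tangent space of $E$ at $e$, let $V_1$ be its projection to $V$, and put $T_0=T\cap V^*$. Then $\dim V_1+\dim T_0=\dim V$, and $T$ is the set of $(u,\eta)$ with $u\in V_1$ and $\eta\equiv Au$ modulo $T_0$, for a linear map $A:V_1\to V^*/T_0$. Choose a metric $h''$ on $V$ for which $V_1^\perp$ is a complement of the annihilator of $T_0$. Then $u\mapsto h''(\cdot,u)$ is injective from $V_1$ to $V^*/T_0$. So for large $k$ the graph associated with $kh''$ meets $T$ only at $0$.

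Transversality at $e$ is thus the non-vanishing of a real polynomial in $h'$ which is not identically zero. It holds for a dense set of $h'$.
\end{proof}

\subsection*{A Milnor fibration without the semitame condition}

Let $n\geq3$. We write $p=(x,y,z,w_4,\ldots,w_n)$ for a point of $\Cc^n$ and set
$$F=z^3+xy^4+x^{10}+\sum w_j^2,\qquad g=y^3z+\sum_{i=1}^na_ip_i^{11},\qquad f=F+g,$$
$$\|p\|^2=|x-z|^2+2|2x+y|^2+|z|^2+\sum|w_j|^2 .$$
The polynomial $F$ has an isolated singularity and is weighted homogeneous of degree $120$ for the weights $(12,27,40,60,\ldots,60)$. All terms of $g$ have larger degree, so $f$ has an isolated singularity. By Bertini's theorem we can choose \emph{real} $a_i$ such that $0$ is a regular value of $g$ on $\Cc^n\setminus\{0\}$ and on $\{F=0\}\setminus\{0\}$. Then $g$ and $(f,g)$ define isolated singularities, and (NC) holds.

\begin{proposition}\label{prop:exloc}
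For this metric, the Milnor map of $f/g$ is a submersion on all small spheres, and $1\in B$.
\end{proposition}

\begin{proof}
Put $s=-F/g$, so that $G=1-s$, and put $\omega=dF+s\,dg=g\,dG$. The set $M$ is defined by $\omega=\kappa\,h(\cdot,p)$, where $\kappa=f\lambda$. Set
$$m_1=z^3,\qquad m_2=xy^4,\qquad m_3=x^{10},\qquad m_4=sy^3z .$$
For $w=0$ and $s$ bounded we have, up to terms $O(\|p\|^{11})$,
\begin{equation}\label{eq:mon}
\begin{aligned}
0&=m_1+m_2+m_3+m_4, &\qquad x\omega_x&=m_2+10m_3,\\
y\omega_y&=4m_2+3m_4, & z\omega_z&=3m_1+m_4 .
\end{aligned}
\end{equation}
For the vector $W=(x,2y,3z,0,\ldots,0)$ we then have
\begin{equation}\label{eq:W}
\begin{gathered}
\omega(W)=O(\|p\|^{10}),\\
\Re h(W,p)=|3x+2y|^2-4\Re(z\bar x)+6|z|^2 .
\end{gathered}
\end{equation}

\emph{The Milnor map is a submersion.} Otherwise there is an analytic arc in $M$, tending to $0$, on which $\Re\lambda=0$. By Lemma \ref{lem:arc}, $s$ has a finite limit $s_0\neq1$ and
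$$\delta:=\|p\|\,\|\omega\|=|\kappa|\,\|p\|^2\asymp(s-s_0)g$$
(both sides vanish if $s$ is constant). In particular $\kappa\to0$. The equations $2w_j+11sa_jw_j^{10}=\kappa\bar w_j$ then force $w=0$.

For bounded $s$, the polynomial $F+sy^3z$ is a deformation of $F$ by a term of higher weight. By weighted homogeneity its gradient is bounded below by a constant times $\|p\|^{(120-12)/12}=\|p\|^9$. So $\|p\|^{10}=O(\delta)$. Therefore $s$ is not constant, $g\sim y^3z$, and the error terms in \eqref{eq:mon} are $o(\delta)$.

The four linear forms in \eqref{eq:mon} are independent, so $m_i=O(\delta)$ for all $i$. For $i=4$ this says $s=O(s-s_0)$. Hence $s_0=0$ and $\delta\asymp m_4$. For $i=1$ it gives $z^2=O(sy^3)$. Thus $z=o(\|p\|)$ and $z\omega_z=o(\delta)$, and we obtain
$$m_1\sim-\tfrac13m_4,\qquad m_2+m_3\sim-\tfrac23m_4 .$$
If $x=o(\|p\|)$, then $m_3=o(m_2)$ and $m_2+10m_3=o(m_4)$, which contradicts the second relation. If $y=o(\|p\|)$, then $m_2\sim-\frac34m_4$ and $m_3\sim\frac1{12}m_4$. In that case
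$$|y^3z|=|m_1|^{1/3}|m_2|^{3/4}|m_3|^{-3/40}\asymp|m_4|^{121/120},$$
which contradicts $m_4=o(y^3z)$.

Hence $x\asymp y\asymp\|p\|$, so that $m_3=o(m_2)$ and $m_2\sim2m_1$. It follows that
$$z\asymp\|p\|^{5/3},\qquad\kappa\asymp\|p\|^3,\qquad s\sim-\frac{3z^2}{y^3},\qquad s^2\sim\frac{9xz}{2y^2}.$$
Now $\omega(W)=\kappa h(W,p)$ and \eqref{eq:W} give
$$|3x+2y|^2-4\Re(z\bar x)+6|z|^2=O(\|p\|^7).$$
First, $y/x\to-3/2$, so $s^2\sim2z/x$. Secondly, as $z\bar x\asymp\|p\|^{8/3}$, the limit of $z\bar x/|z\bar x|$ has non-negative real part. The same is then true of the limit of $s^2/|s|^2$. But $\lambda$ is imaginary, so this limit is $-1$ by Lemma \ref{lem:arc}(2). This is a contradiction.

\medskip
\emph{The value $1$ belongs to $B$.} Consider the real points
$$p=(t^3,\ t^3Y,\ t^5Z,\ 0,\ldots,0),$$
with $t>0$ small, $Y\in[-\frac32,-1]$ and $Z$ in a compact subset of $\Rr_{>0}$. Then $s=-t(Z^3+Y^4)/(Y^3Z)+O(t^2)$, so $G\to1$ as $t\to0$. Moreover
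$$\omega_x=t^{12}\big(Y^4+O(t)\big),\qquad \omega_z=t^{10}\Big(\frac{2Z^3-Y^4}{Z}+O(t)\Big).$$
Let $e_x,e_z$ be the coordinate vectors. We have $h(e_x,p)=t^3(9+4Y-t^2Z)$, so $\kappa:=\omega_x/h(e_x,p)$ is $t^9$ times a non-vanishing analytic function. The form $\omega-\kappa h(\cdot,p)$ vanishes on $e_x$ and in the directions $w_j$. Hence $p\in M$ as soon as it vanishes on $e_z$ and on $W$.

The first equation reads $2Z^3=Y^4+O(t)$. By the implicit function theorem it has a solution $Z(Y,t)$, analytic and positive up to $t=0$. By \eqref{eq:W} the second equation then becomes
$$(3+2Y)^2-4t^2Z+O(t^4)=0 .$$
For small $t$, the left side is negative at $Y=-\frac32$ and positive at $Y=-1$. So it has a zero.
\end{proof}

\subsection*{Summary}

\begin{proof}[Proof of Theorem \ref{th:1} and of Theorem \ref{th:3}(a)]
For every metric, (1) $\Rightarrow$ (2) is Corollary \ref{cor:K} and (3) $\Rightarrow$ (2) is clear. Under (NC), (2) $\Rightarrow$ (3) is Proposition \ref{prop:fib}. For a generic metric, (2) $\Rightarrow$ (1) follows from Theorem \ref{th:count}, and generic metrics are described by Lemma \ref{lem:gen}. The last assertion of Theorem \ref{th:1} is Proposition \ref{prop:stable}. Theorem \ref{th:3}(a) follows from Propositions \ref{prop:exloc} and \ref{prop:fib}.
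\end{proof}

\section{The Milnor map and the semitame condition:\\ the global case}

Let $G=f/g$ be as in Theorem \ref{th:2}. We define $M$ and $\lambda$ as before, with $U=\Cc^n$. The set $B_\infty$ is defined like $B$, with sequences such that $\|x_k\|\to\infty$. The function $G$ is \defi{semitame at infinity} if $B_\infty=\{0,\infty\}$. In the definition of $\nu_c$, small balls are replaced by complements of large balls.

\begin{theorem}\label{th:infty}
Theorem \ref{th:1} holds at infinity. So does Theorem \ref{th:count}, if the critical points of $G$ outside $fg=0$ form a bounded set.
\end{theorem}

\begin{proof}
Lemma \ref{lem:arc} covers arcs going to infinity. Corollary \ref{cor:K} and Proposition \ref{prop:fib} follow as before, using the curve selection lemma at infinity and the fact that a semialgebraic manifold is transverse to all large spheres. If the critical points of $G$ outside $fg=0$ form an unbounded set, all three conditions fail for every metric.

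Otherwise, let $X$ be the normalisation of the closure of the same graph in $\Pp^n\times\Pp^1\times Q$. Let $D$ be the preimage of the hyperplane at infinity. It is a compact hypersurface. The map $(G,\gamma)$ is finite on $D$, since on $D$ the point of $\Pp^n$ is determined by $\ell$. Near a smooth point of $X$ and of $D$ we again have $x=\tau^ma(w,\tau)$ with $a$ spanning $\ell$, but now $m<0$. The proofs from Lemma \ref{lem:const} to Proposition \ref{prop:stable} use only $m\neq0$, so they apply with a large radius $R$ in place of $\epsilon$.
\end{proof}

\textbf{From now on we consider a non-constant polynomial $P$.} Condition (NC) is then empty.

\subsection*{Arbitrary metrics}

Denote by $\chi_{\mathrm{gen}}$ the Euler characteristic of the generic fibre of $P$.

\begin{proposition}\label{prop:euler}
Suppose that, for some metric, $P/|P|$ is a submersion on all large spheres. Then each fibre $P^{-1}(c)$, $c\neq0$, has isolated singularities, and
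$$\chi(P^{-1}(c))-\chi_{\mathrm{gen}}=(-1)^n\mu_c,$$
where $\mu_c$ is the sum of the Milnor numbers of these singularities.
\end{proposition}

\begin{proof}
The critical points of $P$ outside $P=0$ form a bounded constructible set, which is finite. By Corollary \ref{cor:acc} at infinity, $B_\infty$ is finite. Write $c=|c|e^{i\theta_0}$. Choose $r_1<|c|<r_2$ close to $|c|$ and, for $\theta$ close to $\theta_0$, put
$$Y_\theta=P^{-1}\big([r_1,r_2]\,e^{i\theta}\big).$$
We may assume that these segments contain no critical value, no point of $B_\infty$ and no value with non-generic Euler characteristic, except possibly $c$. Integrating over the segment, we see that the Euler characteristic with compact supports of $Y_\theta$ is $\chi(P^{-1}(c))$ for $\theta=\theta_0$, and $\chi_{\mathrm{gen}}$ otherwise.

We compute the difference in a second way. Take $R$ large. On the part $\|x\|\geq R$ of $\bigcup_\theta Y_\theta$, the map $(\arg P,\|x\|)$ is proper, and it is a submersion by hypothesis. Its restrictions to $|P|=r_1$ and $|P|=r_2$ are submersions too, since $M$ does not meet these sets outside a compact set. Choose small Milnor balls around the singular points of $P^{-1}(c)$, with boundaries transverse to $Y_{\theta_0}$. By Ehresmann's theorem, applied inside and outside $\Bb_R$, the contribution of the complement of the Milnor balls does not depend on $\theta$ near $\theta_0$.

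In the ball around a point with Milnor number $\mu$, the set $Y_{\theta_0}$ is a cone. For $\theta\neq\theta_0$ the set $Y_\theta$ is a real Milnor fibre of $\arg P$, a function whose gradient has local degree $(-1)^n\mu$. Its Euler characteristic is $1-(-1)^n\mu$ by Khimshiashvili's formula. So each ball contributes $(-1)^n\mu$ to the difference.
\end{proof}

Write $P=P_d+P_{d-1}+\cdots$ as a sum of homogeneous parts. Following A.~Parusi\'nski, we say that $P$ has \defi{isolated singularities at infinity} if the set $\{dP_d=0,\ P_{d-1}=0\}\subset\Pp^{n-1}$ is finite. We recall two facts about such polynomials \cite{Pa1,Pa2}. If $P^{-1}(c)$ has isolated singularities, then
$$\chi(P^{-1}(c))-\chi_{\mathrm{gen}}=(-1)^n(\mu_c+j_c),$$
where $j_c\geq0$ is the total jump at $c$ of the Milnor numbers of the projective closures of the fibres at their points at infinity. If moreover $j_c=0$, then \defi{Malgrange's condition} holds at $c$: the product $\|x\|\,\|dP_x\|$ is bounded away from $0$ for $\|x\|$ large and $P(x)$ close to $c$.

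\begin{theorem}\label{th:isol}
Let $P$ have isolated singularities at infinity. For every metric, the following conditions are equivalent:
\begin{enumerate}
\item $P$ is semitame at infinity;
\item $P/|P|$ is a locally trivial fibration on all large spheres;
\item Malgrange's condition holds at each $c\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is the theorem of \cite{NZ}, and is part of Theorem \ref{th:infty}. If (2) holds, Proposition \ref{prop:euler} gives $j_c=0$ for $c\neq0$, whence (3). Finally, by Lemma \ref{lem:arc}(2), $\|x\|\,\|dP_x\|$ tends to $0$ along any arc of $M$ going to infinity on which $P\to c\in\Cc^*$. So (3) $\Rightarrow$ (1).
\end{proof}

Theorems \ref{th:infty} and \ref{th:isol} together give Theorem \ref{th:2}.

\subsection*{A Milnor fibration at infinity without the semitame condition}

\begin{proof}[Proof of Theorem \ref{th:3}(b)]
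Write $p=(x,y,z,w_4,\ldots,w_n)$ and
$$P=1+s,\qquad s=yz+xq^2,\qquad q=1-x^2z,$$
$$\|p\|^2=|x|^2+2|2x+y|^2+|z|^2+\sum|w_j|^2 .$$
We have
$$s_x=q(5q-4),\qquad s_y=z,\qquad s_z=y-2x^3q,$$
so $ds$ vanishes nowhere. The set $M$ is defined by $ds=\kappa\,h(\cdot,p)$, with $\kappa=\lambda P\neq0$. Hence $w=0$ on $M$. For $W=(x,2y,-2z,0,\ldots,0)$ one computes
\begin{equation}\label{eq:Winf}
ds(W)=xq^2,\qquad\Re h(W,p)=|3x+2y|^2-2|z|^2 .
\end{equation}

Suppose that $\Re\lambda=0$ on an arc of $M$ going to infinity. By Lemma \ref{lem:arc}, $s$ has a finite limit $s_0\neq-1$ and $\|p\|\,\|ds\|\asymp s-s_0\to0$. Since $s=ys_y+ds(W)$, we get $s_0=0$.

From $ds\to0$ we see that $z\to0$, that $q$ is bounded and that $y-2x^3q\to0$. As $\|p\|\to\infty$, this forces $x\to\infty$. Then $xq^2\to0$ gives $q\to0$, that is $z\sim x^{-2}$. Next, $\|p\|\,|s_y|=O(s)$ gives $\|p\|=O(sx^2)$. So $q=(y+o(1))/(2x^3)=O(s/x)$ and $xq^2=o(s)$. Therefore
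$$s\sim\frac y{x^2},\qquad y\asymp\|p\|,\qquad xq^2\sim\frac{s^2}{4x}.$$
By Lemma \ref{lem:arc}(2), $\kappa\|p\|^2\sim(\beta/\alpha)s$ with $\alpha<0<\beta$. So \eqref{eq:Winf} gives
$$\frac{h(W,p)}{\|p\|^2}\sim\frac\alpha\beta\cdot\frac{s}{4x}\longrightarrow0 .$$
Taking real parts, $y/x\to-3/2$. Hence $s\sim-3/(2x)$, and $h(W,p)/\|p\|^2\sim ks^2$ with $k>0$. As $|z|^2/\|p\|^2=O(s^6)$, \eqref{eq:Winf} shows that the limit of $s^2/|s|^2$ has non-negative real part. But this limit is $-1$, because $\lambda$ is imaginary. So the Milnor map is a submersion on all large spheres, and it is a fibration by Theorem \ref{th:infty}.

To see that $1\in B_\infty$, consider the real points
$$x=1/t,\qquad y=Y/t,\qquad z=t^2(1-t^2Z),\qquad w=0,$$
with $t>0$ small, $Y\in[-\frac32,-1]$ and $Z$ bounded. Then $q=t^2Z$ and $s\to0$ as $t\to0$. Put $\kappa=s_y/h(e_y,p)=t^3(1-t^2Z)/(4+2Y)$. We have $p\in M$ as soon as $ds-\kappa h(\cdot,p)$ vanishes on $e_z$ and on $W$. The first equation reads $2Z=Y+O(t^6)$ and has an analytic solution $Z(Y,t)$. By \eqref{eq:Winf} the second becomes
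$$(3+2Y)^2-t^2Z^2(4+2Y)+O(t^4)=0 .$$
For small $t$ its left side is negative at $Y=-\frac32$ and positive at $Y=-1$, so it has a solution.
\end{proof}

\subsection*{A fibred link at infinity without Milnor fibration}

Here ``fibred'' means that the link is the binding of a smooth open book. We use the classical method of showing that a Seifert form is unimodular and applying the $h$-cobordism theorem (compare \cite{Du}).

\begin{proof}[Proof of Theorem \ref{th:3}(c)]
Let $n\geq4$ and
$$\varphi=u_1^2+\cdots+u_{n-3}^2+v^3+w^5,\qquad P=w+y\,\varphi(u,v,w).$$
We show that $P-c$ has the required properties for large real $c$.

\medskip
\emph{The fibres.} The polynomial $P$ has no critical point. The eigenvalues of the monodromy of $\varphi$ are primitive roots of unity of order $15$ or $30$ \cite[\S9]{M}, so its characteristic polynomial takes the value $1$ at $1$. The Milnor fibre of $\varphi$ is a bouquet of spheres of dimension $n-2\geq2$. Hence $\Omega=\Cc^{n-1}\setminus\{\varphi=0\}$ has fundamental group $\Zz$ and the homology of a circle.

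The fibre $F_t=P^{-1}(t)$ is the disjoint union of an open set isomorphic to $\Omega$ and of $N_t\times\Cc$, where
$$N_t=\{u_1^2+\cdots+u_{n-3}^2+v^3=-t^5\}\subset\Cc^{n-2}.$$
The space $N_0$ is contractible, and for $t\neq0$ the space $N_t$ is the Milnor fibre of an $A_2$ singularity. So $\chi(F_0)=1$ and $\chi(F_t)=1\pm2$.

For $c\neq0$, the polynomial $P-c$ therefore violates the conclusion of Proposition \ref{prop:euler} at the value $-c$. This remains true after any polynomial change of coordinates. In each coordinate system the critical points of the Milnor map form an unbounded semialgebraic set, which meets all large spheres.

\medskip
\emph{The homology of $F=F_c$.} Put $N=N_c$. The divisor $N\times\Cc$ of $F$ is smooth and connected, and its meridian generates $\pi_1(\Omega)$. So $F$ is simply connected, and the Gysin sequence gives $\tilde H_k(F)\cong\tilde H_{k-2}(N)$. This group is $\Zz^2$ for $k=n-1$ and is zero otherwise.

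The equation $y\varphi=c-w$ presents $F$ as an open subset of the blow-up $\hat F$ of $\Cc^{n-1}$ along $N$, whose exceptional divisor is $N\times\Pp^1$. The map $a\mapsto a\times[\Pp^1]$ identifies $H_{n-3}(N)$ with $H_{n-1}(\hat F)$ and preserves intersection forms up to sign. Its inverse is, up to sign, intersection with the exceptional divisor followed by projection to $N$. On classes coming from $F$ this is the Gysin map. Hence $H_{n-1}(F)\cong H_{n-1}(\hat F)$, and the intersection form $J$ of $F$ is that of $N$ up to sign.

The circle acts on $(u,v,w,y)$ with weights $(15,10,6,-24)$, and $P$ has weight $6$. The element $e^{2\pi i/6}$ preserves $F$ and induces an automorphism $T$ of $H_{n-1}(F)$. On $N$ it acts by $(u,v)\mapsto(-u,e^{-2\pi i/3}v)$, which is the inverse of the monodromy of $A_2$. For an isolated hypersurface singularity, the determinant of the intersection form is up to sign the value at $1$ of the characteristic polynomial of the monodromy. Thus
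\begin{equation}\label{eq:det}
|\det J|=|\det(T-1)|\in\{1,3\}.
\end{equation}

\medskip
\emph{A Seifert hypersurface.} We use the standard metric. If $P\to\infty$ along an arc of $M$, then $\alpha$ and $\beta$ are both negative in Lemma \ref{lem:arc}(1). By curve selection we can therefore fix $c>0$ so large that $\Re\lambda>0$ on $M\cap\{|P|\geq c\}$. For $R$ large, $\Pi=\Ss_R\cap P^{-1}([c,\infty))$ is a smooth hypersurface of the sphere, thanks to the circle action. Its boundary is the link at infinity of $P-c$.

On the manifold $P^{-1}([c,\infty))$, a relation $d\|x\|^2+k\,dP=0$ with $k\geq0$ would give a point of $M$ with $\Re\lambda\leq0$. So this manifold carries a vector field which increases both $P$ and $\|x\|$. As in \cite[Theorem 5.11]{M}, its flow maps $F\cap\Bb_R$ diffeomorphically onto $\Pi$. Both are deformation retracts of $P^{-1}([c,\infty))\cap\Bb_R$, so the identification $H_*(\Pi)=H_*(F)$ respects $T$.

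For $a,b\in H_{n-1}(\Pi)$ let $L_\pm(a,b)=\operatorname{lk}(a,b^\pm)$, where $b^\pm$ are the two push-offs of $b$. Then $L_+-L_-=\pm J$. Rotation by the angles in $(0,2\pi/6)$ carries $b^+$ to $(Tb)^-$ in the complement of $\Pi$. Hence
$$L_+(a,b)=L_-(a,Tb),\qquad \pm J(a,b)=L_-\big(a,(T-1)b\big).$$
By \eqref{eq:det}, $L_-$ and $L_+$ are unimodular. By Alexander duality, both push-offs $\Pi\to\Ss_R\setminus\Pi$ are then isomorphisms in homology.

The Stein domain $F\cap\Bb_R\cong\Pi$ has a handle decomposition with indices at most $n-1$. So $\Pi$ has a spine of codimension at least $n$ in the sphere, and $\Ss_R\setminus\Pi$ is simply connected. The exterior of the link, cut along $\Pi$, is therefore a simply connected $h$-cobordism of dimension $2n-1\geq7$ which is a product along the boundary. By the relative $h$-cobordism theorem it is a product. Hence the link is fibred, with fibre $\Pi$.
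\end{proof}

\end{document}
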